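\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gev}{\g_{\mathrm{ev}}}
\newcommand{\godd}{\g_{\mathrm{odd}}}
\newcommand{\tz}{\tilde z}
\newcommand{\tx}{\tilde x}
\newcommand{\tf}{\tilde f}
\newcommand{\tp}{\tilde\partial}
\newcommand{\hD}{\widehat D}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The symmetry algebra of a quaternionic Feix--Kaledin manifold}
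\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Feix--Kaledin construction builds a quaternionic $4n$-manifold $M$ around a c-projective $2n$-manifold $S$ carrying a line bundle with connection. Bor\'owka and Winther gave a sufficient condition for a c-projective symmetry to extend to $M$. For $n\ge2$ we find the necessary and sufficient condition, and we describe all remaining symmetries of $M$ by linear equations in the initial data. If $S$ has $k$ independent c-projective symmetries, we show that $M$ has at most $2k+1+\lfloor (n+1)^2/2\rfloor$ quaternionic ones, and that this bound is attained for every $n\geq 2$. This answers in the negative their question whether $2k+1$ is an upper bound for non-flat $M$. We also prove that the quaternionic symmetry algebra of the Calabi structure on $T^*\mathbb{CP}^n$ is $\mathfrak u(n+1)$.
\end{abstract}
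\maketitle

\section{Introduction}

A \emph{c-projective structure} $[D]_c$ on a complex manifold $(S,J)$ is a class of torsion-free complex connections with the same $J$-planar curves \cite{CEMN}. A \emph{quaternionic structure} on a $4n$-manifold $M$ is a rank three subbundle of $\mathrm{End}(TM)$, modelled on the imaginary quaternions and preserved by a torsion-free connection \cite{Sal}. A \emph{symmetry} of either structure is a vector field whose local flow preserves it. Throughout, $S$ is connected of complex dimension $n\ge2$, and $N=n+1$.

Extending work of Feix \cite{F1,F2} and Kaledin \cite{Kal}, Bor\'owka and Calderbank \cite{BC} linked the two geometries. They start from a real-analytic c-projective structure of type $(1,1)$ on $S$ and a complex line bundle $\cL$ with a real-analytic connection $\nabla$ whose curvature $F$ has type $(1,1)$. They obtain a quaternionic $4n$-manifold $M\supset S$ with a circle action which fixes $S$ and rotates the quaternionic bundle along it. Every quaternionic circle action with such a fixed component of real dimension $2n$ has this form near that component. We write $v$ for the generator of the action, and $\g$ for the Lie algebra of germs along $S$ of quaternionic symmetries.

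Bor\'owka and Winther \cite{BW} proved that, if $\cL$ is associated to the tangent bundle, a c-projective symmetry which preserves $\nabla$ extends to an element of $\g$. They expected the invariance of $\nabla$ to be necessary unless $\nabla$ is flat. They also observed that $\g$ can be much larger than the span of these extensions and $v$. Let $k$ be the dimension of the c-projective symmetry algebra. Then $\dim\g=2k+3$ for the flat model, and $\dim \g=2k+1$ for the submaximal models of \cite{KMT,KWZ}. In their last section they ask whether $2k+1$ is an upper bound whenever $M$ is not flat. Later work on these circle actions treats compatible metrics and complex structures \cite{B1,B2,Has}; to our knowledge these problems on symmetries have remained open.

We determine all of $\g$ from the initial data. Let $\omega=\mathrm{Im}\,F$, a closed real $(1,1)$-form, and put
$$\h=\{V : V\text{ is a c-projective symmetry and }\iota_V\omega\text{ is exact}\},\qquad h=\dim\h\le k .$$
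Theorems \ref{even} and \ref{odd} give the following, with no further hypothesis on $(\cL,\nabla)$.

\medskip
{\itshape A vector field on $S$ extends to a quaternionic symmetry if and only if it lies in $\h$. Moreover $\g=\gev\oplus\godd$, where $\gev$ is the central extension of $\h$ by $\R v$ with cocycle $2\omega$, and $\godd$ is the solution space of the linear system \eqref{system} on a cone over $S$.}
\medskip

The question on dimensions has a negative answer, and Theorem \ref{bound} gives the exact size of the failure.

\medskip
{\itshape For all initial data,
$$h+1\le\dim\g\le 2h+1+\left\lfloor\frac{(n+1)^2}{2}\right\rfloor .$$
Both bounds are attained for every $n\ge 2$, the upper one by a non-flat $M$ with $k=0$.}
\medskip

Thus $M$ can have quadratically many symmetries although $S$ has none. This happens in the hypercomplex case too. Finally, the quaternionic symmetry algebra of the Calabi structure was computed in \cite{BW} for $n=1$ and shown to be smaller than submaximal for $n\geq2$. We show that it is $\mathfrak u(n+1)$.

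Section \ref{back} puts the construction of \cite{BC} in coordinates. Section \ref{model} presents the examples with $k=0$. Section \ref{cp} solves the extension problem. Section \ref{quat} describes the remaining symmetries, proves the upper bound, and treats c-projectively flat $S$.

\section{Background}\label{back}

\subsection{The initial data in coordinates}\label{data}
Let $z^a$ be holomorphic coordinates on a ball in $S$. We complexify by replacing $\bar z$ with an independent variable $\tz$, always working near the diagonal $\tz=\bar z$. We write $\partial_a=\partial/\partial z^a$, $\tp_a=\partial/\partial\tz^a$ and $\tilde g(z,\tz)=\overline{g(\bar{\tz},\bar z)}$. The submanifolds $\tz=\mathrm{const}$ are called \emph{leaves}.

A torsion-free complex connection has only the Christoffel symbols $\Gamma^c_{ab}$ and their conjugates. Its c-projective class is encoded by
$$\Pi^c_{ab}=\Gamma^c_{ab}-\tfrac1N(\delta^c_a\Gamma^d_{bd}+\delta^c_b\Gamma^d_{ad}).$$
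Type $(1,1)$ means that $\Pi$ defines a flat projective structure on each leaf. Under a holomorphic change of coordinates, the inhomogeneous term in the transformation of $\Pi$ is independent of $\tz$. Hence $W_{ab\bar d}{}^c=\tp_d\Pi^c_{ab}$ is a c-projectively invariant tensor.

Let $\cO(1)$ be an $N$-th root of $\Lambda^nT^{1,0}S$, trivialized by the coordinates, and let $L=\cL\otimes\cO(1)$. As in \cite{BC}, only $L$ has to exist globally. In a holomorphic frame of $\cL$ we have $\nabla=d-\partial\varphi$ for a complex function $\varphi$, so that
\begin{equation}\label{omega}
F=\partial\tp\varphi,\qquad 2i\omega=\partial\tp(\varphi+\tilde\varphi).
\end{equation}
The \emph{affine sections} of $L$ along a leaf are the solutions $g$ of
\begin{equation}\label{affine}
(\partial_a\partial_b-\Pi^c_{ab}\partial_c+\mathsf P_{ab})(e^{-\varphi}g)=0,
\end{equation}
where $\mathsf P$ is the projectively normalized Ricci tensor of $\Pi$ on the leaf. Choose a basis of solutions $f=(f^0,\dots,f^n)$, holomorphic in $\tz$. On each leaf, $[f]$ is a developing map into $\mathbb{CP}^n$. Let
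$$\Delta=\det(f,\partial_1f,\dots,\partial_nf).$$
Since $\Pi$ is trace-free, $e^{-N\varphi}\Delta$ does not depend on $z$. We normalize $f$ so that $\Delta=e^{N\varphi}$.

Conversely, any $\C^N$-valued $f(z,\tz)$ with nowhere vanishing $\Delta$ defines initial data on a ball. Indeed, put $\varphi=\frac1N\log\Delta$. Then $e^{-\varphi}f$ has Wronskian $1$, so $f$ satisfies a unique system of the form \eqref{affine} with $\Pi$ trace-free. Its integrability conditions say that $\Pi$ is projectively flat on each leaf, with normalized Ricci tensor $\mathsf P$. Where $f^0\ne0$, the c-projective class contains the connection $D$ for which the $f^a/f^0$ are affine coordinates on the leaves, and $D$ has curvature of type $(1,1)$.

If $f^0=1$, then $\Gamma^b_{ab}=\partial_a\log\Delta$, so $(\cL,\nabla)=(\cO(-1),\nabla^D)$. For such data the construction is that of Feix \cite{F2}, and $M$ is hypercomplex \cite{BC}.

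\subsection{The generalized Feix--Kaledin construction}\label{FK}
We use the following description, which is \cite[Section 1.4 and Theorem 3]{BC} written in the bases $f$ and $\tf$. The twistor space $Z$ of $M$ is glued from open neighbourhoods $Z^+$ and $Z^-$ of the zero sections in two vector bundles of rank $N$, over $S$ and $\overline S$ respectively. They have local coordinates $(z,q)$ and $(\tz,p)$ with $q,p\in\C^N$. Their overlap has coordinates $(z,\tz,\zeta)$, where $\zeta\ne0$ is the fibre coordinate on the holomorphic extension of $L\otimes\overline L^{-1}$, and
\begin{equation}\label{glue}
q=\zeta\,\tf(z,\tz),\qquad p=\zeta^{-1}f(z,\tz).
\end{equation}
The real structure is $\tau(z,\tz,\zeta)=(\bar{\tz},\bar z,-1/\bar\zeta)$, and it interchanges $Z^+$ and $Z^-$. The twistor line of a point $z\in S$ is the closure of $\{(z,\bar z,\zeta):\zeta\ne0\}$. The circle action is generated by $v=i\zeta\partial_\zeta$.

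\begin{lemma}\label{unitary}
One can replace $\nabla$ by a unitary connection without changing $\omega$, the germ of $M$ along $S$, or the circle action.
\end{lemma}
\begin{proof}
The fibres of the bundle containing $Z^-$ are dual to the spaces of affine sections of $L\otimes\overline L^{-1}$ along the leaves, the bundle containing $Z^+$ is its conjugate, and \eqref{glue} is given by evaluation (see also \cite[Section 2]{B2}). So $\nabla$ enters only through the induced connection on $\cL\otimes\overline\cL^{-1}$. Adding a real $1$-form to $\nabla$ changes neither this connection nor $\omega$. Any chosen real-analytic Hermitian metric on $\cL$ can be made parallel in this way.
\end{proof}

\subsection{Symmetries on the twistor space}
Quaternionic symmetries correspond to $\tau$-invariant holomorphic vector fields on the twistor space, which act on $M$ by moving twistor lines \cite{Sal,PP}. Thus $\g\otimes\C$ is the algebra of germs of holomorphic vector fields along the union of the twistor lines over $S$. It is a finite-dimensional representation of the circle, so it is the sum of the weight spaces
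$$\g_\nu=\{X:[\zeta\partial_\zeta,X]=\nu X\}.$$

\begin{lemma}\label{weights}
A vector field $X$ of weight $\nu$ on the overlap belongs to $\g_\nu$ if and only if
\begin{itemize}
\item $Xz$ and $Xq$ are homogeneous polynomials in $q$ of degrees $\nu$ and $1+\nu$, with coefficients holomorphic in $z$;
\item $X\tz$ and $Xp$ are homogeneous polynomials in $p$ of degrees $-\nu$ and $1-\nu$, with coefficients holomorphic in $\tz$.
\end{itemize}
Here polynomials of negative degree are zero. In particular $\g_\nu=0$ for $|\nu|\ge2$.
\end{lemma}
\begin{proof}
The field $\zeta\partial_\zeta$ is the Euler field in $q$ on $Z^+$, and minus the Euler field in $p$ on $Z^-$. So the components of $X$ are homogeneous of the stated degrees. A homogeneous function is holomorphic near the zero section exactly when it is a fibrewise polynomial with holomorphic coefficients. If $|\nu|\geq 2$, then $X$ vanishes near one of the zero sections, hence identically.
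\end{proof}

The real structure interchanges $\g_1$ and $\g_{-1}$. Let $\gev$ and $\godd$ be the real parts of $\g_0$ and $\g_{-1}\oplus\g_1$. Then $\g=\gev\oplus\godd$, the centralizer of $v$ is $\gev$, and $\godd\cong\g_{-1}$ as real vector spaces. We put $m=\dim_\C\g_{-1}$.

\section{A Motivating Example}\label{model}

Write $n=r+s$ with $r,s\ge1$, and $z=(x,y)\in\C^r\times\C^s$. Put
$$\psi=\sum_{j=1}^r(x_j^3\tx_j+x_j\tx_j^3)=\tilde\psi,\qquad G=(\tx_1,\tx_1^2,\dots,\tx_1^s).$$
For $\epsilon\in\{0,1\}$ consider the initial data defined, on a small ball $S$ around the origin, by
\begin{equation}\label{example}
f=\bigl(e^{(\epsilon-1)\psi},\ e^{-\psi}x,\ e^{\psi}(y+G)\bigr).
\end{equation}
For $\epsilon=1$ we have $f^0=1$, so $M$ is hypercomplex.

\begin{proposition}\label{many}
For the data \eqref{example} we have $m\ge(r+1-\epsilon)s$.
\end{proposition}
\begin{proof}
Set $x_0=1$, so that $f^j=e^{-\psi}x_j$ for $\epsilon\le j\le r$. For these $j$ and $1\le\alpha\le s$, the fields $X_{j\alpha}=\zeta^{-1}f^j\,\partial/\partial\tilde y_\alpha$ have weight $-1$ and are linearly independent. As $f$ does not depend on $\tilde y$, equation \eqref{glue} gives
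$$X_{j\alpha}=p^j\frac{\partial}{\partial\tilde y_\alpha}\quad\text{on }Z^-,\qquad X_{j\alpha}=x_j\frac{\partial}{\partial q^{r+\alpha}}\quad\text{on }Z^+ .$$
So they belong to $\g_{-1}$.
\end{proof}

\begin{proposition}\label{none}
For the data \eqref{example} we have $k=0$.
\end{proposition}
\begin{proof}
The c-projective class contains the connection with leafwise affine coordinates
$$u=e^{-\epsilon\psi}x,\qquad w=\lambda(y+G),\qquad\text{where }\lambda=e^{(2-\epsilon)\psi}.$$
Let $j,l$ index the variables $x$ and $\alpha,\beta$ the variables $y$. This connection has
$$\Gamma^c_{j\beta}=\delta^c_\beta\,\partial_j\log\lambda,\qquad\Gamma^c_{\alpha\beta}=0,\qquad\Gamma^c_{ac}=\partial_a\log(\lambda^s\rho),$$
where $\rho=\det(\partial u/\partial x)=e^{-r\epsilon\psi}(1-\epsilon\sum_j x_j\partial_j\psi)$. Therefore $\Pi^c_{a\beta}=\frac1N\delta^c_\beta\,\partial_a\chi$, with
$$\chi=(r+1)\log\lambda-\log\rho=\sum_j(\kappa x_j^3\tx_j+\kappa' x_j\tx_j^3)+\text{terms of degree}\ge8,$$
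$\kappa=2r+2+2\epsilon$ and $\kappa'=2r+2$. Hence
\begin{equation}\label{W}
W_{a\beta\bar d}{}^c=\tfrac1N\,\delta^c_\beta\,\partial_a\tp_d\chi .
\end{equation}
The matrix $(\partial_j\tp_l\chi)$ is invertible on a dense open set, as its leading part shows, and $\Pi$ does not depend on $\tilde y$. So on that set the kernel of $W$ in its barred index is spanned by the $\partial/\partial\tilde y_\alpha$.

Let $V$ be a c-projective symmetry. It is real and preserves $J$ and $W$, hence also the distribution spanned by the $\partial/\partial y_\alpha$. Thus its $(1,0)$-part is
$$U=\sum A_j(x)\frac\partial{\partial x_j}+\sum B_\alpha(x,y)\frac\partial{\partial y_\alpha}.$$
By \eqref{W}, $V$ also preserves $\partial\tp\chi$. So the Taylor series of $V\chi$ has no monomial involving both $x$ and $\tx$.

Suppose $A\neq0$, and let $a$ be its lowest homogeneous part, of degree $d$. The part of $V\chi$ of degree $d+3$ is
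$$\sum_j\Bigl(a_j(3\kappa x_j^2\tx_j+\kappa'\tx_j^3)+\tilde a_j(\kappa x_j^3+3\kappa'x_j\tx_j^2)\Bigr).$$
Its component of bidegree $(d+2,1)$ must vanish. If $d\ne1$, this says that $\sum a_jx_j^2\tx_j=0$, so $a=0$. If $d=1$, it says that $\sum(3a_jx_j^2\tx_j+\tilde a_jx_j^3)=0$. Writing $a_j=\sum_l a_{jl}x_l$, we get $a_{jl}=0$ for $j\neq l$ and $3a_{jj}+\bar a_{jj}=0$, so again $a=0$. This contradiction shows that $A=0$.

Now the flow of $V$ fixes $\tx$, and the projective structure of a leaf depends only on $\tx$. Hence $U=\lambda B\cdot\partial/\partial w$ is a projective vector field on each leaf. In the coordinates $(u,w)$, a projective field is an affine field plus a linear function times the Euler field. Since the $u$-components of $U$ vanish, $U$ is affine:
$$\lambda B=P(\tx)w+\gamma_0(\tx)+\gamma(\tx)u .$$
Differentiating in $y$ gives $\partial B/\partial y=P(\tx)$. So $P$ is constant, $B=Py+B_0(x)$, and
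$$e^{(2-\epsilon)\psi}\bigl(B_0(x)-PG(\tx)\bigr)=\gamma_0(\tx)+e^{-\epsilon\psi}\gamma(\tx)x .$$
Setting $\tx=0$ shows that $B_0$ is affine. For fixed $\tx\ne0$, $\psi$ is a non-constant polynomial in $x$, so $e^\psi$ is transcendental over $\C(x)$. Since $2-\epsilon>0$, it follows that $B_0(x)=PG(\tx)$ identically. As $G(0)=0$ and the components of $G$ are linearly independent, $B_0=0$ and $P=0$. Thus $V$ vanishes near the origin, and so on $S$.
\end{proof}

In all these examples $\dim\g\ge1+2m>2k+1$.

\section{C-projective symmetries}\label{cp}

Let $V$ be a real vector field on $S$ preserving $J$. Its complexification is $V=U+\tilde U$ with $U=U^a(z)\partial_a$. We write $\dv U=\partial_aU^a$ and $\dv\tilde U=\tp_a\tilde U^a$.

\begin{lemma}\label{flow}
Let $\theta(z,\tz)$ be a function. Locally there is a matrix function $B(\tz)$ with
\begin{equation}\label{star}
Vf=\theta f+B(\tz)f
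\end{equation}
if and only if $V$ is c-projective and $\theta-V\varphi-\frac1N\dv U$ is independent of $z$.
\end{lemma}
\begin{proof}
The flow $\Phi_t$ of $V$ maps leaves to leaves, and the pulled back c-projective structure has developing maps $[f\circ\Phi_t]$. Two developing maps define the same projective structure exactly when they differ by a projective transformation. So $V$ is c-projective if and only if $[f\circ\Phi_t]=[A_t(\tz)f]$ for invertible matrices $A_t(\tz)$. Differentiating this at $t=0$ gives \eqref{star} for some $\theta$ and $B$. Conversely, \eqref{star} is a linear differential equation along the flow, and integrating it gives such matrices $A_t$.

Suppose that \eqref{star} holds. Since $V\partial_af=\partial_aVf-(\partial_aU^b)\partial_bf$, we have
$$V\Delta=(N\theta+\operatorname{tr}B-\dv U)\Delta .$$
As $\Delta=e^{N\varphi}$, this gives $\theta-V\varphi-\frac1N\dv U=-\frac1N\operatorname{tr}B(\tz)$. Finally, any function of $\tz$ can be added to $\theta$ if it is subtracted from $B$ as a scalar matrix.
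\end{proof}

The field $V$ lifts horizontally to $\cL$ and by Lie derivative to $\cO(1)$. This gives a globally defined lift $V+\theta_V\zeta\partial_\zeta$ to $L\otimes\overline L^{-1}$, where locally
$$\theta_V=U\varphi-\tilde U\tilde\varphi+\tfrac1N(\dv U-\dv\tilde U).$$
For a real-analytic function $\mu\colon S\to\R$ put $X_{V,\mu}=V+(\theta_V+i\mu)\zeta\partial_\zeta$.

\begin{theorem}\label{even}
The algebra $\gev$ consists of the fields $X_{V,\mu}$ for which $V$ is c-projective and $d\mu=-2\iota_V\omega$. The symmetry $X_{V,\mu}$ restricts to $V$ on $S$, we have $v=X_{0,1}$, and
\begin{equation}\label{bracket}
[X_{V,\mu},X_{V',\mu'}]=X_{[V,V'],\,2\omega(V,V')}.
\end{equation}
A vector field on $S$ is the restriction of an element of $\g$ if and only if it belongs to $\h$. Its circle-invariant extension is then unique up to multiples of $v$.
\end{theorem}
\begin{proof}
Let $X\in\gev$. By Lemma \ref{weights}, $Xz$ depends only on $z$ and $X\tz$ only on $\tz$. Since $X$ is $\tau$-invariant, $X=V+\theta\zeta\partial_\zeta$ with $V$ as above and $\tilde\theta=-\theta$. So $X=X_{V,\mu}$ for a unique real function $\mu$ on $S$.

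Conversely, for a field of this form we have $Xp=\zeta^{-1}(Vf-\theta f)$. It therefore extends over $Z^-$ exactly when \eqref{star} holds, and then it extends over $Z^+$ by $\tau$-invariance. For $\theta=\theta_V+i\mu$ we compute
$$\theta-V\varphi-\tfrac1N\dv U=i\mu-\tilde U(\varphi+\tilde\varphi)-\tfrac1N\dv\tilde U .$$
By \eqref{omega}, applying $\partial$ to the right-hand side gives $i(\partial\mu+2\iota_{\tilde U}\omega)$. This is $i$ times the $(1,0)$-part of the real form $d\mu+2\iota_V\omega$. Lemma \ref{flow} now gives the description of $\gev$.

The flow of $X_{V,\mu}$ permutes the twistor lines over $S$ according to the flow of $V$, so its restriction to $S$ is $V$. The Lie derivative lift respects brackets, and $\cL\otimes\overline\cL^{-1}$ has curvature $2i\omega$. Hence the bracket in \eqref{bracket} is $X_{[V,V'],\mu''}$ with
$$\mu''=V\mu'-V'\mu-2\omega(V,V')=2\omega(V,V').$$

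Finally, suppose that $X\in\g$ is tangent to $S$. The circle acts trivially on $TS$, so the average of $X$ over the circle has the same restriction to $S$. This average lies in $\gev$, so the restriction lies in $\h$. The uniqueness statement holds because $V$ determines $\mu$ up to a constant.
\end{proof}

\begin{remark}
If some lift of $V$ to $\cL$ preserves $\nabla$, then $\iota_VF$ is exact by Cartan's formula. So Theorem \ref{even} contains the extension theorem of \cite{BW}. Invariance of $\nabla$ is not necessary even when $F\ne0$, contrary to the expectation in \cite[Remark 4]{BW}. On flat $\C^n$ take the trivial bundle with $\varphi=i|z|^2$. Then $\omega=0$, so the dilation field extends, although it does not preserve $F$.

With $\varphi=|z|^2$ instead, the translations extend and generate a Heisenberg algebra. So the central extension need not split. It is the prequantization extension of Kostant \cite{Kos}. A similar central extension appears in the work of Cort\'es, Saha and Thung \cite{CST} on the hyperk\"ahler/quaternionic K\"ahler correspondence.
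\end{remark}

\section{Quaternionic symmetries}\label{quat}

\subsection{Symmetries of nonzero weight}
Call a function of $(z,\tz)$ \emph{linear} or \emph{quadratic} if it is a linear or quadratic form in $f^0,\dots,f^n$ with coefficients holomorphic in $\tz$. By Lemma \ref{unitary} we may assume in this subsection that $\nabla$ is unitary. We then take $\varphi=-\log|e|^2$, where $e$ is the holomorphic frame of $\cL$, so that $\Delta=\tilde\Delta$.

\begin{proposition}\label{local}
The elements of $\g_{-1}$ are the fields given locally by $X=\zeta^{-1}(\xi+\eta\,\zeta\partial_\zeta)$, with $\xi=\xi^a(z,\tz)\tp_a$ and $\eta=\eta(z,\tz)$, such that
\begin{enumerate}
\item[(i)] $b:=\xi\tf+\eta\tf$ is independent of $\tz$;
\item[(ii)] $\xi^1,\dots,\xi^n$ and $\eta$ are linear;
\item[(iii)] the components of $\xi f$ are quadratic.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{weights}, an element of $\g_{-1}$ annihilates $z$, so it has the stated form. For any field of this form,
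$$Xq=b,\qquad X\tz^a=\zeta^{-1}\xi^a,\qquad Xp=\zeta^{-2}(\xi f-\eta f).$$
So $X\in\g_{-1}$ if and only if (i) holds, the $\xi^a$ are linear, and $\xi f-\eta f$ is quadratic. It remains to show that $\eta$ is linear whenever $X\in\g_{-1}$. By \eqref{glue}, the coordinate volume forms on $Z^\pm$ are
$$dz\wedge dq=\pm\zeta^n\tilde\Delta\,dz\wedge d\tz\wedge d\zeta,\qquad d\tz\wedge dp=\pm\zeta^{-n-2}\Delta\,dz\wedge d\tz\wedge d\zeta .$$
The second is $\pm\zeta^{-2N}$ times the first. The field $X=b(z)\cdot\partial/\partial q$ preserves the first, so its divergence with respect to the second is $-2N\zeta^{-1}\eta$. Computed in the coordinates $(\tz,p)$, this divergence is a linear form in $p$. Hence $\eta$ is linear.
\end{proof}

These conditions become tensorial on the cone $\widehat S=L^*\setminus0$; compare the twisted Armstrong cones of \cite{BC}. Let $\sigma$ be its fibre coordinate, and let capital indices refer to the $N$ coordinates $(z,\sigma)$. The components of $\hat f=\sigma f$ are coordinates on the leaves of the complexified cone. The equation
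\begin{equation}\label{cone}
\partial_A\partial_B\hat f=\widehat\Gamma^C_{AB}\,\partial_C\hat f
\end{equation}
defines a torsion-free complex connection $\hD$ on $\widehat S$. It is flat along the leaves and independent of the basis $f$. Its curvature is given by the tensor $R_{AB\bar E}{}^C=\partial_{\bar E}\widehat\Gamma^C_{AB}$.

\begin{theorem}\label{odd}
The space $\godd$ is isomorphic to the space of real-analytic $(0,1)$-vector fields $Y$ on $\widehat S$ which pull back to $(t/\bar t)Y$ under multiplication by each $t\in\C^*$, and which satisfy
\begin{equation}\label{system}
\hD_{\bar A}Y^{\bar E}=0,\qquad \hD_A\hD_BY^{\bar E}=0,\qquad
Y^{\bar E}\hD_AR_{BC\bar E}{}^K+3\bigl(\hD_{(A}Y^{\bar E}\bigr)R_{BC)\bar E}{}^K=0 .
\end{equation}
This space has complex dimension $m$, and $\dim\g=h+1+2m$.
\end{theorem}
\begin{proof}
The complexified cone maps to the overlap $Z^+\cap Z^-$ by $\zeta=\tilde\sigma/\sigma$. A field $X=\zeta^{-1}(\xi+\eta\zeta\partial_\zeta)$ has a unique lift of type $(0,1)$, namely
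$$Y=(\sigma/\tilde\sigma)\,\xi+\sigma\eta\,\partial_{\tilde\sigma},$$
and these lifts are exactly the $(0,1)$-fields with the stated homogeneity. Since $Y(\tilde\sigma\tf)=\sigma b$, condition (i) of Proposition \ref{local} is the first equation in \eqref{system}. Condition (ii) says that the components of $Y$ are linear in $\hat f$ along the leaves. By homogeneity, this is the second equation. In the same way (iii) is equivalent to $\hD_A\hD_B\hD_C(Y\hat f)=0$.

Differentiating \eqref{cone} gives $\hD_B\hD_C(\partial_{\bar E}\hat f)=R_{BC\bar E}{}^K\partial_K\hat f$. Applying the Leibniz rule to $Y\hat f=Y^{\bar E}\partial_{\bar E}\hat f$, and using the second equation and \eqref{cone}, we get
$$\hD_A\hD_B\hD_C(Y\hat f)=\Bigl(Y^{\bar E}\hD_AR_{BC\bar E}{}^K+3\bigl(\hD_{(A}Y^{\bar E}\bigr)R_{BC)\bar E}{}^K\Bigr)\partial_K\hat f .$$
The vectors $\partial_K\hat f$ are independent, so (iii) is the third equation. The dimension formula follows from Theorem \ref{even}.
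\end{proof}

\begin{remark}
The submaximal c-projective model of \cite{KMT} has $f=(1,z_1,z_2+\frac12\tz_1z_1^2,z_3,\dots,z_n)$, with $\omega=0$ and $h=k=2n^2-2n+4$. Here Proposition \ref{local} says that $b^0,b^1$ are constant and that $b^2,\dots,b^n$ are affine functions of the $z_a$ with $a\ne2$. So $m=n^2-n+2$ and $\dim\g=4n^2-4n+9$, in agreement with \cite{KWZ,BW}.
\end{remark}

\subsection{The upper bound}
The bound comes from an inequality for spaces of matrices. For a complex subspace $\fa\subset\gl(N,\C)$, let $\fb(\fa)$ be the real span of $i\mathbf 1$ and the matrices $A\bar B-B\bar A$ with $A,B\in\fa$.

\begin{proposition}\label{matrices}
If $N\ge3$, then $e(\fa):=2\dim_\C\fa-\dim_\R\fb(\fa)+1\le2\lfloor N^2/4\rfloor$.
\end{proposition}

We first degenerate $\fa$ to a subspace stable under triangular matrices. This is a known device for such extremal problems (see \cite{DKK}), and we use Vinberg's real version \cite{Vin} of the Borel fixed point argument. We then apply Mantel's theorem \cite{Man}: a triangle-free graph on $N$ vertices has at most $\lfloor N^2/4\rfloor$ edges.

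\begin{proof}
\emph{Step 1: degeneration.} The group $GL(N,\C)$ acts on subspaces by $A\mapsto gA\bar g^{-1}$, and this conjugates $\fb(\fa)$ by $g$. Let $\Sigma$ be the set of complex subspaces $\fa'$ with $\dim\fa'=\dim\fa$ and $\dim\fb(\fa')\le\dim\fb(\fa)$. It is a nonempty, compact, invariant subset of a Grassmannian.

Let $\ft$ be the real Lie algebra of upper triangular matrices with real diagonal. An element $T\in\ft$ acts by $A\mapsto TA-A\bar T$, an operator with real eigenvalues. By the Jordan form and the Pl\"ucker embedding, $\exp(tT)\cdot\fa'$ converges as $t\to\infty$ for every $\fa'$, and the limit is fixed by $T$. Since $\ft$ is solvable, there is a chain $0=\ft_0\subset\ft_1\subset\dots\subset\ft$ in which each term is an ideal of codimension one in the next. The fixed set of $\ft_j$ in $\Sigma$ is compact and is preserved by $\exp(tT)$ for $T\in\ft_{j+1}$. By induction $\ft$ has a fixed point in $\Sigma$. We may therefore assume that $\fa$ is $\ft$-invariant.

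\emph{Step 2: the shape of $\fa$.} By invariance under real diagonal matrices, $\fa$ is the sum of a space $\fd$ of diagonal matrices and of some lines $\C E_{ab}$ with $a\neq b$. Using $T$ and $iT$ for $T$ strictly upper triangular, we see that $\fa$ is stable under left and right multiplication by such matrices. Write $a\to b$ if the $(a,b)$ entry does not vanish identically on $\fa$. Then
\begin{equation}\label{stair}
a\to b,\quad a'\le a,\quad b'\ge b,\quad (a',b')\neq(a,b)\quad\Longrightarrow\quad E_{a'b'}\in\fa .
\end{equation}
Let $I=\{a:a\to a\}$ and $d=\dim_\C\fd\le|I|$. Write $\fb=\fb(\fa)$, and let $\fb_0$ be the space of diagonal matrices in $\fb$. For $a\ne b$ with $a\to b$, define the \emph{defect} $\delta(a,b)=2-\dim_\R(\fb\cap\C E_{ab})$. Then
\begin{equation}\label{sum}
e(\fa)\le\sum\delta(a,b)+(2d-\dim\fb_0+1).
\end{equation}
We make three observations.
\begin{enumerate}
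\item[(a)] If $a\to c\to b$ with $a,b,c$ distinct, then $\delta(a,b)=0$. Indeed $A=tE_{ac}$ and $B=E_{cb}$ give $tE_{ab}\in\fb$ for all $t\in\C$.
\item[(b)] Taking $A\in\fd$ and $B=E_{ab}$ gives $(A_{aa}-\overline{A_{bb}})E_{ab}\in\fb$. So $\delta(a,b)\le1$ if $a\in I$ or $b\in I$. Moreover $\delta(a,b)=0$ if the functionals $A_{aa}$ and $A_{bb}$ on $\fd$ are linearly independent. This is always the case when $a>b$, since then $E_{aa},E_{bb}\in\fa$ by \eqref{stair}.
\item[(c)] The space $\fb_0$ contains $iA\bar A$ for all $A\in\fd$. Some $d$ diagonal entries are coordinates on $\fd$, so these matrices span a space of dimension at least $d$. If $|I|<N$, their span does not contain $i\mathbf 1$. Thus the last term of \eqref{sum} is at most $d+1$, and at most $d$ if $|I|<N$.
\end{enumerate}

\emph{Step 3: counting.} Define a graph $\mathcal G$ on $\{1,\dots,N\}$ by joining $a<b$ when $a\to b$ and there is no $c$ with $a<c<b$ and $a\to c\to b$. It has no triangles. By (a) and (b), only its edges can have nonzero defect. By \eqref{stair} and (b), each pair $\{a,a+1\}$ meeting $I$ is an edge of defect at most $1$.

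Suppose that $|I|<N$, and fix $c\notin I$. Joining each $a\in I$ to the adjacent integer in the direction of $c$ gives $|I|$ distinct edges of defect at most $1$. By \eqref{sum}, (c) and Mantel's theorem,
$$e(\fa)\le 2\lfloor N^2/4\rfloor-|I|+d\le2\lfloor N^2/4\rfloor .$$

Suppose that $|I|=N$. Then $a\to b$ for all $a\le b$, so the edges of $\mathcal G$ are the $N-1$ consecutive pairs. The $N$ functionals $A_{aa}$ on $\fd$ are nonzero and span a space of dimension $d$. So at least $d-1$ consecutive pairs of them are independent, and the sum of the defects is at most $N-d$. Hence $e(\fa)\le N+1$, which is at most $2\lfloor N^2/4\rfloor$ for $N\ge3$.
\end{proof}

\begin{theorem}\label{bound}
For all initial data with $n\geq2$,
$$h+1\le\dim\g\le2h+1+\left\lfloor\frac{(n+1)^2}2\right\rfloor\le 2k+1+\left\lfloor\frac{(n+1)^2}2\right\rfloor .$$
For every $n\geq 2$ there are data with $k=0$ attaining the upper bound. There are also data with $k=0$ for which $M$ is hypercomplex and $\dim\g\ge1+\lfloor n^2/2\rfloor$. In both cases $M$ is not flat.
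\end{theorem}
\begin{proof}
The lower bound follows from Theorem \ref{even}. For the upper bound, fix $o\in S$ and filter $\g$ by the order of vanishing at $o$. We use the standard fact that, at any point, the associated graded algebra $\operatorname{gr}\g$ embeds as a graded Lie subalgebra of the symmetry algebra of the flat model,
$$\mathfrak{sl}(N,\H)=\H^n\oplus\bigl(\mathfrak{sp}(1)\oplus\gl(n,\H)\bigr)\oplus(\H^n)^*$$
(see \cite{KT} or \cite[Section 2.2]{The}). The field $v$ vanishes at $o$, and its class $v_0\in\operatorname{gr}\g$ is its linearization. Since $\operatorname{ad}v$ is semisimple and preserves the filtration, $\operatorname{ad}v$ on $\g$ and $\operatorname{ad}v_0$ on $\operatorname{gr}\g$ have the same eigenvalues, with the same multiplicities.

As $v_0$ generates a circle, in a suitable frame $v_0=\operatorname{diag}(i\lambda_0,\dots,i\lambda_n)$ with all $\lambda_a\ge0$, where $i\lambda_0$ is the $\mathfrak{sp}(1)$-component. We have $\lambda_0\ne0$, because $v$ rotates the twistor line of $o$. The eigenvalues of $v_0$ on $T_oM=\H^n$ are $\pm i(\lambda_a\pm\lambda_0)$ for $1\le a\le n$, and its kernel $T_oS$ has real dimension $2n$. Hence $v_0=i\lambda_0\mathbf 1$.

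Write $\gl(N,\H)=\gl(N,\C)\oplus\gl(N,\C)\mathbf j$. The matrix $i\mathbf 1$ commutes with the first summand, and
$$[i\mathbf 1,A\mathbf j]=2iA\mathbf j,\qquad[A\mathbf j,B\mathbf j]=B\bar A-A\bar B .$$
Therefore $\operatorname{gr}\g=\mathfrak e\oplus\fa\,\mathbf j$, where $\fa\subset\gl(N,\C)$ is a complex subspace of dimension $m$, and $\mathfrak e\subset\gl(N,\C)$ has real dimension $h+1$ and contains $\fb(\fa)$. By Proposition \ref{matrices},
$$2m-h\le e(\fa)\le2\lfloor N^2/4\rfloor=\lfloor N^2/2\rfloor .$$
Since $\dim\g=h+1+2m$, this is the upper bound.

Now take the data \eqref{example}, for which $k=0$ by Proposition \ref{none}. With $\epsilon=0$ and $s=\lfloor N/2\rfloor$, Proposition \ref{many} gives $m\ge\lfloor N^2/4\rfloor$, so equality holds. With $\epsilon=1$ and $s=\lfloor n/2\rfloor$ it gives a hypercomplex $M$ with $m\ge\lfloor n^2/4\rfloor$. As $S$ is a ball, a flat $M$ would have $\dim\g=4N^2-1$, which exceeds the upper bound for $k=0$.
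\end{proof}

\subsection{Some examples}
When $S$ is c-projectively flat, the system \eqref{system} can be solved for every line bundle.

\begin{proposition}\label{flat}
Let $S\subset\C^n$ be a ball with the standard c-projective structure.
\begin{enumerate}
\item If $\omega\equiv0$, then $m=N^2$.
\item If $\omega\not\equiv0$ and $\omega=\frac i2\partial\bar\partial\log H$, where $H$ is a Hermitian form in $(1,z)$ taking positive values on $S$, then $m=N$.
\item In all other cases $m=0$, and so $\g=\gev$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\nabla$ unitary, so that $f=e^\varphi(1,z)$ with $\varphi$ real. Linear and quadratic functions are then $e^\varphi$ and $e^{2\varphi}$ times polynomials in $z$ of degree at most $1$ and $2$ respectively. In Proposition \ref{local} we have
$$\xi^a=e^{-\varphi}(b^a-b^0\tz^a),\qquad\eta+\xi\varphi=e^{-\varphi}b^0,\qquad\xi f=(\xi\varphi)f .$$
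So (iii) says that $\xi\varphi$ is linear. Together with (ii), this forces $e^{-2\varphi}b$ to be affine in $z$. Conversely, if $b=b(z)$ and $e^{-2\varphi}b$ is affine in $z$, then so is
$$-2e^{-\varphi}\,\xi\varphi=\tp_a(e^{-2\varphi}b^a)-\tz^a\tp_a(e^{-2\varphi}b^0),$$
and (ii) and (iii) hold. Hence $m=N\dim\mathcal B$, where
$$\mathcal B=\{\beta(z):e^{-2\varphi}\beta\text{ is affine in $z$ for each }\tz\}.$$
If $\omega\equiv0$ we can choose $\varphi=0$, and $\dim\mathcal B=N$.

Let $\omega\not\equiv0$ and $0\ne\beta\in\mathcal B$. The function $H=e^{-2\varphi}\beta\tilde\beta$ is real and affine in $z$, so it is a Hermitian form in $(1,z)$. By \eqref{omega}, $\omega=\frac i2\partial\bar\partial\log H$ wherever $\beta\ne0$. Since $\omega\not\equiv0$, the rank of $H$ is at least two. If $\beta(z)=0$, then $(1,z)$ lies in the kernel of $H$. The zero set of $\beta$ thus has codimension at least two, and so it is empty. We are therefore in case (2), and $\dim\mathcal B=1$ because evaluation at a point is injective on $\mathcal B$.

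Conversely, in case (2) the function $2\varphi+\log H$ is pluriharmonic. It equals $\log|\beta|^2$ for a nowhere vanishing holomorphic $\beta$, and $e^{-2\varphi}\beta=H/\tilde\beta$ shows that $\beta\in\mathcal B$.
\end{proof}

\begin{cor}
Let $S=\mathbb{CP}^n$ with $n\ge2$, and let $\cL=\cO(t)$ with $t\in\mathbb Z\setminus\{0\}$ carry the Fubini--Study connection. Then $\g\cong\mathfrak u(n+1)$, and the lower bound of Theorem \ref{bound} is attained. In particular, the quaternionic symmetry algebra of the Calabi structure on $T^*\mathbb{CP}^n$ is $\mathfrak u(n+1)$.
\end{cor}
\begin{proof}
The form $\omega$ is a nonzero multiple of the Fubini--Study form, so $\h=\mathfrak{su}(n+1)$. A central extension of a semisimple algebra splits, so $\gev\cong\mathfrak u(n+1)$.

On a ball around the origin of an affine chart, $\varphi=t\log(1+z\cdot\tz)$. Suppose that $(1+z\cdot\tz)^{-2t}\beta(z)$ is affine in $z$. Its terms of order $0$ and $1$ in $\tz$ show that $\beta$ is constant. The term of order $2$ then gives $t(2t+1)\beta=0$, so $\beta=0$. Thus $m=0$ on this ball, and by analyticity on $S$.

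Near the zero section, the Calabi structure is the case $t=-1$ \cite{F1,BC}. Its symmetries are real-analytic, so they are determined by their germs along $S$. The algebra $\mathfrak{su}(n+1)\oplus\R v$ acts on all of $T^*\mathbb{CP}^n$, which completes the proof.
\end{proof}

The exceptional value $t=-\frac12$ makes sense locally and gives $\dim\g=N^2+2N=(n+2)^2-1$. This is the twist that produces the Grassmannian $Gr_2(\C^{n+2})$ in \cite{BC}.

\subsection{Summary and further directions}
For fixed $n\ge2$, the largest value of $\dim\g-2k$ among non-flat generalized Feix--Kaledin manifolds is exactly $1+\lfloor(n+1)^2/2\rfloor$. For the hypercomplex construction we have shown only that it lies between $1+\lfloor n^2/2\rfloor$ and this number. Its exact value there remains open, as does the classification of the data attaining the upper bound in Theorem \ref{bound}. The case $n=1$, where the c-projective structure must be replaced by a conformal Cartan connection, is not treated here.

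\end{document}
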